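\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bnd}{\lfloor\frac{9(n-1)}{14}\rfloor}

\begin{document}

\title{Illuminating polygons with vertex $\pi$-floodlights via dominance of
switched triangulation graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the illumination of a simple polygon with $n$ vertices by
inward-facing floodlights of aperture $\pi$, placed at vertices, at most one
per vertex. Urrutia asked how many floodlights are needed in the worst case.
The answer was known to lie between $\frac{5n}{8}$ and $\frac{2n}{3}$, up to
additive constants.

We reduce the question to a dominance problem in a constrained triangulation
graph, where a vertex may carry two mutually exclusive lamps. If $c$ vertices
carry a single lamp, we show that such a graph has:
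(1) three dominating sets of total size $2n-c$, and
(2) eight dominating sets of total size at most $5n+2c-9$.

From these results and a matching construction we obtain the exact answer for
every $n\ge3$: $\bnd$ floodlights are always sufficient and sometimes
necessary. The same number is the answer when every floodlight must be aligned
with an edge of the polygon.

\bigskip\noindent
\textit{Key words:} art gallery, floodlights, vertex $\pi$-guards,
triangulation graphs, dominance
\end{abstract}

\section{Introduction}

Chv\'atal \cite{chvatal} proved that $\lfloor\frac n3\rfloor$ guards are always
sufficient and sometimes necessary to monitor a simple polygon with $n$
vertices. Fisk \cite{fisk} derived the same result by 3-coloring a
triangulation. Both proofs place the guards at vertices and let them look in all
directions. A guard that sees only within an angle $\alpha$ is called an
\emph{$\alpha$-floodlight}. T\'oth \cite{toth} showed that
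$\lfloor\frac n3\rfloor$ floodlights of aperture $\pi$ still suffice if they can
be placed anywhere in the polygon. The picture changes when they must be placed
at distinct vertices. Estivill-Castro, O'Rourke, Urrutia and Xu \cite{eoux}
showed that, for every $\alpha<\pi$, some polygons cannot be illuminated even
with an $\alpha$-floodlight at each vertex, whereas $n-2$ floodlights suffice
for $\alpha=\pi$.

The worst-case number of vertex $\pi$-floodlights is the subject of a question
of Urrutia \cite{urrutia}, listed as Problem 23 in The Open Problems Project
\cite{topp}. The floodlights in this problem are \emph{inward-facing}: each
shines into one interval of the interior angle at its vertex. Santos obtained a
lower bound of $\frac{3n}{5}-O(1)$ by pasting together copies of a small
polygon, and Urrutia conjectured that $\frac{3n}{5}+O(1)$ floodlights suffice
\cite{urrutia}. The lower bound was later raised to $\frac{5n}{8}-O(1)$; see
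\cite{topp}. Using pseudo-triangulations, Speckmann and T\'oth \cite{st} proved
that $\lfloor\frac{2n-c}{3}\rfloor$ floodlights suffice for a polygon with $c$
convex vertices, even if each is \emph{edge-aligned}, i.e., has a polygon edge
on the boundary of its beam. They also treated floodlights of arbitrary
orientation, which may shine on both sides of the exterior wedge at a reflex
vertex; there the answer is $\lfloor\frac n2\rfloor$, up to an additive
constant of 1. To our knowledge, the gap between $\frac58$ and $\frac23$ for
inward-facing floodlights has remained open.

In this paper we close the gap. For every $n\ge3$, the worst-case number is
exactly $\bnd$, both for inward-facing and for edge-aligned floodlights. Thus
neither of the previous bounds is tight. Table~\ref{tbl:results} summarizes the
results.

\begin{table}[t]
\centering
\begin{tabular}{lccc}\toprule
\textbf{Type of vertex $\pi$-floodlight}&\textbf{Upper bound}&
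\textbf{Lower bound}&\textbf{Reference}\\\midrule
arbitrary orientation&$\lfloor\frac n2\rfloor$&$\lfloor\frac n2\rfloor-1$&
\cite{st}\\[3pt]
inward-facing or edge-aligned&$\lfloor\frac{2n-c}{3}\rfloor$&
$\frac{5n}{8}-O(1)$&\cite{st},\cite{topp}\\\midrule
inward-facing or edge-aligned&\multicolumn{2}{c}{$\bnd$}&\textsl{this paper}\\
\bottomrule
\end{tabular}
\caption{Bounds for simple polygons with $n$ vertices, $c$ of them convex.}
\label{tbl:results}
\end{table}

Our approach resembles the method that Karavelas \cite{karavelas}, building on O'Rourke
\cite{orourke}, developed for curvilinear art galleries. When a guard at a
vertex need not see all incident triangles, one constrains the triangulation
according to the geometry, strengthens the notion of dominance, and solves the
resulting combinatorial problem. A point may then be served by vertices of a
triangle that does not contain it. The strengthened notion in \cite{karavelas}
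is 2-dominance, which amounts to choosing an endpoint of every edge and
diagonal. Here a reflex vertex carries two lamps, one for each edge-aligned
floodlight, and only one of them may be chosen. Choosing a lamp on every
diagonal of a strip of triangles, as in 2-dominance, is the cheap way to
dominate the strip. Conflicts between lamps can make this impossible, and we
arrange that it fails in only two out of eight solutions. Our three-set bound is
the combinatorial counterpart of the bound in \cite{st}, and our blocks play the
role of pseudo-triangles. All proofs are self-contained.

Section~\ref{sec:graphs} defines switched triangulation graphs and bounds their
dominating sets. Section~\ref{sec:polygons} constructs such a graph for a given
polygon, maps dominating sets to floodlights, and gives the lower bound
constructions. Section~\ref{sec:discussion} lists open problems.

\section{Dominance of switched triangulation graphs}
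\label{sec:graphs}

A \emph{triangulation graph} is the graph of a triangulated polygon with
$n\ge3$ vertices. It is \emph{switched} if some of its vertices each \emph{own}
one incident diagonal, and no diagonal has two owners. A vertex that owns no
diagonal carries one \emph{lamp}, attached to all triangles at that vertex. A
vertex $v$ that owns a diagonal $d$ carries two lamps, one for each side of $d$,
attached to the triangles at $v$ on that side. Every triangle therefore has
three lamps.

A \emph{dominating set} is a set of lamps that contains at least one lamp of
every triangle and at most one lamp of every vertex. Throughout this section,
$T$ is a switched triangulation graph with $n$ vertices, exactly $c$ of which
own no diagonal.

\begin{lemma}\label{lem:three}
$T$ has three dominating sets of total size $2n-c$.
\end{lemma}

\begin{proof}
Give the lamps of one triangle three different colors, and traverse the dual
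tree. On crossing an unowned diagonal we meet one new lamp, which gets the
missing color. On crossing a diagonal owned by $u$ we meet two new lamps. The
second lamp of $u$ gets the color of the lamp at the old apex, and the lamp at
the new apex gets the color of the first lamp of $u$. Every triangle receives
all three colors, and the two lamps of a vertex receive different colors. Hence
the color classes are dominating sets, and they partition the $2n-c$ lamps.
\end{proof}

\subsection{Blocks and arms}

We call the $c-3$ unowned diagonals \emph{joints}. They cut $T$ into $c-2$
\emph{blocks}, which form a tree; we root it arbitrarily. A block with $t$
triangles has $t+2$ vertices and $t-1$ diagonals, all with different owners. The
three vertices that own no diagonal of the block are its \emph{corners}. Note
that
\begin{equation}\label{eq:corner}
\text{a vertex is a non-corner in at most one block.}
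\end{equation}
The tip of an ear of a block is a corner. So a block is of one of three kinds: a
\emph{single triangle}; a \emph{strip}, with two ears and a third corner that is
not an ear tip; or a \emph{tripod}, with three ears.

\begin{lemma}\label{lem:arm}
Let $d_1$ be a diagonal of a block, and let $A$ be the part of the block on one
side of $d_1$. Suppose that exactly one vertex of $A$ off $d_1$ is a corner.
Then $A$ is a sequence of triangles $\Delta_1,\dots,\Delta_k$, where $\Delta_j$
has base $d_j$ and apex $v_j$, and for $j<k$ the base $d_{j+1}$ is a side of
$\Delta_j$ owned by $v_j$.
\end{lemma}

\begin{proof}
$A$ contains only one ear of the block, so its dual tree is a path starting at
$d_1$, and the corner is $v_k$. Each $v_j$ with $j<k$ owns one of
$d_{j+1},\dots,d_k$. Thus $v_{k-1}$ owns $d_k$, then $v_{k-2}$ owns $d_{k-1}$,
and so on.
\end{proof}

We call such a part an \emph{arm}, and $\Delta_k$ its \emph{last triangle}. In
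every block we now choose a triangle, the \emph{center}.
\begin{itemize}
\item A single triangle is its own center.
\item The center of a tripod is the triangle bounded by three of its diagonals.
\item The center of a strip is a triangle containing its third corner $w$. If
$w$ is a non-corner of a child block, we take the triangle on the joint with
that child. By \eqref{eq:corner} there is at most one such child.
\end{itemize}
By Lemma~\ref{lem:arm}, the rest of the block consists of arms standing on sides
of the center. If such a side $uv$ is owned by $u$, the lamp of $v$ at the
center is also attached to the first triangle of the arm; we call it a
\emph{shared lamp}. Let $h$ be the number of distinct shared lamps of the block,
and put $h^+=\max\{h,1\}$. Then $h^+\le3$ for a tripod and $h^+\le2$ for a
strip. Moreover, $h^+=1$ for a single triangle and for a strip whose center is
an ear. In a strip the lamp of $w$ is shared, because some side of the center at
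$w$ is a diagonal of the block, and $w$ does not own it.

\subsection{Eight dominating sets}

\begin{lemma}\label{lem:eight}
$T$ has eight dominating sets, not necessarily distinct, of total size at most
$5n+2c-9$.
\end{lemma}

\begin{proof}
The eight sets are indexed by \emph{rounds}, grouped into four
\emph{scenarios} of two rounds each. Every lamp will be \emph{enabled} in two
scenarios, and the two lamps of a vertex in complementary ones. A lamp may be
\emph{used} only in rounds of scenarios in which it is enabled. Thus no round
uses two lamps of one vertex. A lamp is \emph{fully used} in a scenario if it is
used in both its rounds. The \emph{cost} is the number of pairs (lamp, round)
such that the lamp is used in the round.

Two lamps form a \emph{good pair} if exactly one scenario enables both, and each
is fully used in the scenario that enables it but not the other. A good pair is
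\emph{rich} if, in addition, one of its lamps is used in a round of their common
scenario. We first schedule every block separately and then glue the schedules.

\paragraph{The center.}
Let $a_1,a_2,a_3$ be the lamps of the center. Enable $a_i$ in scenarios $i$ and
$4$, and use it fully in scenario $i$. Use every shared lamp fully in scenario
$4$. If the block is a single triangle, use $a_1$ in one round of scenario $4$
and $a_2$ in the other. The center is now dominated in all rounds, at cost
$6+2h^+$. The lamps on each side of the center form a good pair. The pair is
rich if it contains a shared lamp, or if the block is a single triangle.

\paragraph{The arms.}
Along an arm we maintain the following invariant.
\begin{quote}
The two lamps of $\Delta_j$ on $d_j$ form a good pair. Each of the two lamps is
assigned its own round of their common scenario, and is used in that round.
\end{quote}
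Suppose that $d_1$ carries the center lamps $a_i,a_{i'}$ and is owned by the
vertex of $a_i$. Let $\{i,i',i''\}=\{1,2,3\}$. The second lamp of that vertex is
enabled in scenarios $i'$ and $i''$. Use it fully in $i''$ and in one round of
$i'$, at cost $3$. The shared lamp $a_{i'}$ is fully used in $i'$ and in $4$, so
the invariant holds for $j=1$.

Let $p,q$ be the lamps of $\Delta_j$ on $d_j$, where, if $j<k$, the lamp $q$
also lies on $d_{j+1}$. Denote by $\sigma_p,\sigma_q,\sigma_{pq},\sigma_0$ the
scenarios that enable only $p$, only $q$, both, and neither. Let $v$ be the lamp
of $v_j$ attached to $\Delta_j$. We use $v$ fully in $\sigma_0$, at cost $2$, so
that $\Delta_j$ is dominated in all rounds. For $j<k$, let $\bar v$ be the other
lamp of $v_j$. We continue in one of three ways.
\begin{description}
\item[Plain step ($j<k$).]
Enable $v$ in $\sigma_0,\sigma_q$ and $\bar v$ in $\sigma_p,\sigma_{pq}$. Use
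$\bar v$ fully in $\sigma_p$ and in the round of $\sigma_{pq}$ assigned to $p$.
The invariant holds for $\bar v,q$. The step costs $5$, including $v$. The lamps
$p,v$ on the remaining side of $\Delta_j$ are enabled in complementary
scenarios, and each is fully used in some scenario.
\item[Mixing step ($j<k$).]
Enable $v$ in $\sigma_0,\sigma_{pq}$ and $\bar v$ in $\sigma_p,\sigma_q$. Use
$\bar v$ fully in $\sigma_p$ and in one round of $\sigma_q$. Use $q$ fully in
$\sigma_{pq}$, which adds at most one round. The invariant holds for $\bar v,q$,
now with common scenario $\sigma_q$. The step costs at most $6$, and $p,v$ is a
rich pair.
\item[Last triangle ($j=k$).]
Enable $v$ in $\sigma_0,\sigma_{pq}$. Both $p,v$ and $q,v$ are rich pairs.
\end{description}
We make a mixing step exactly when the remaining side of $\Delta_j$ is a joint
and the triangle across it is a center or a last triangle. An arm with $k$
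triangles costs at most $3+5(k-1)+2=5k$, plus its number of mixing steps. Hence
a block with $t$ triangles costs at most
\begin{equation}\label{eq:block}
5t+1+2h^+ +(\text{number of its mixing steps}).
\end{equation}

A last triangle allows one further adjustment. Name its lamps so that $p$
belongs to the owner of $d_k$. Within the block, $p$ is attached only to
$\Delta_k$. We may therefore use $v$ instead of $p$ in the round of
$\sigma_{pq}$ assigned to $p$. This \emph{hand-over} does not increase the cost
and leaves both pairs $p,v$ and $q,v$ rich. So, given either of these pairs and
either of its lamps, we can arrange that this lamp is used in a round of
$\sigma_{pq}$.

\paragraph{Gluing.}
We process the blocks from the root down. The two blocks at a joint have the
same two lamps on it. By the rule for mixing steps, either these lamps form a
good pair in both schedules, or both schedules make a plain step there. In
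either case we can rename the scenarios of the child so that each of the two
lamps is enabled in the same scenarios in both schedules, and is fully used in
a common one. Then at least four pairs (lamp, round) are paid for by both
blocks.

Suppose that the joint is a side of a last triangle of the child, and that its
pair is rich in the parent. Then we obtain a fifth such pair: we apply the
hand-over in the child if necessary, and rename the two rounds of the common
scenario.

The blocks containing a given lamp form a subtree, so the enabled scenarios are
consistent throughout $T$. The two lamps of a vertex occur together in one
block, where they are complementary. Thus the lamps used in any one round form a
dominating set of $T$.

\paragraph{Counting.}
For a non-root block $B$, let $g(B)$ be the number of pairs (lamp, round) paid
for by both $B$ and its parent, minus the number of mixing steps made for their
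joint. At most one mixing step is made for a joint, so $g(B)\ge3$. Set $g=5$ for
the root. There are $n-2$ triangles and $c-2$ blocks, and the blocks form a
tree. By \eqref{eq:block}, the total cost is at most
\[
5(n-2)+2(c-2)+5+\sum_B\bigl(2h^+(B)-1-g(B)\bigr).
\]
The first three terms add up to $5n+2c-9$, so it remains to show that the sum is
not positive. A block with $h^+=1$ contributes at most $-2$. A block with
$h^+=2$, or the root, contributes at most $0$. Only a non-root tripod $B'$ can
contribute a positive amount, and this amount is at most $5-g(B')\le2$. Let $B$
be the parent of $B'$ and $s$ their joint. There are two cases.
\begin{description}
\item[$s$ is a side of a last triangle of $B'$.]
One endpoint $u$ of $s$ is a non-corner of $B'$, and hence a corner of $B$. If
$B$ is a single triangle, or $u$ is the third corner of a strip $B$, then $s$
lies on the center of $B$ and its pair is rich. Otherwise $u$ is an ear tip of
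$B$, and this ear is a last triangle or the center. No mixing step is made for
$s$ in any of these situations. Hence $g(B')\ge5$, unless $B$ is a strip whose
center is an ear with tip $u$.
\item[$s$ is not a side of a last triangle of $B'$.]
Both endpoints of $s$ are non-corners of $B'$, so they are adjacent corners of
$B$. Two ear tips are adjacent only in a single triangle. Hence either $B$ is a
single triangle, or $B$ is a strip and $s$ joins its third corner to an ear tip.
In the latter case that ear is the center, by our choice of centers.
\end{description}
So $B'$ contributes a positive amount only in two situations. Either $B$ is a
strip whose center is an ear, and the tip of this ear is a non-corner of $B'$;
or $B$ is a single triangle, two of whose vertices are non-corners of $B'$. In
both situations $h^+(B)=1$, and by \eqref{eq:corner} $B$ has at most one such
child. The contribution of $B$ therefore cancels that of $B'$.
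\end{proof}

\begin{theorem}\label{thm:graph}
Every switched triangulation graph with $n\ge3$ vertices has a dominating set of
size at most $\bnd$.
\end{theorem}

\begin{proof}
Take each set of Lemma~\ref{lem:three} twice and each set of
Lemma~\ref{lem:eight} once. These fourteen sets have total size at most
$2(2n-c)+(5n+2c-9)=9(n-1)$.
\end{proof}

\section{Simple polygons}
\label{sec:polygons}

Let $P$ be a closed simple polygon, and let $v$ be a vertex with interior angle
$\theta_v$. We identify the directions from $v$ into $P$ with the interval
$[0,\theta_v]$, measured from the edge preceding $v$. A \emph{floodlight} at $v$
is a closed subinterval of length at most $\pi$. It \emph{illuminates} $v$, and
every point $z$ such that the segment $vz$ lies in $P$ and has its direction in
this subinterval. At most one floodlight may be placed at each vertex.

A convex vertex has one \emph{lamp}, the floodlight $[0,\theta_v]$. A reflex
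vertex has two, $[0,\pi]$ and $[\theta_v-\pi,\theta_v]$, each aligned with one
of its edges. Together they contain all directions at $v$. A lamp at $v$
\emph{contains} a triangle with vertex $v$ if it contains all directions of the
angle of the triangle at $v$. Until Theorem~\ref{thm:upper} we assume that no
three vertices are collinear.

\subsection{The constrained triangulation graph}

We construct a switched triangulation graph $T_P$ of $P$ in which exactly the
reflex vertices own diagonals. On each side of its diagonal, a reflex vertex
will use the lamp aligned with its edge on that side.

A \emph{piece} $Q$ is a subpolygon cut off by a diagonal $pq$, its \emph{base}.
We also regard $P$, with one edge as base, as a piece. Write $\alpha_Q(v)$ for
the angle of $Q$ at $v$, and call $v$ \emph{reflex in $Q$} if
$\alpha_Q(v)>\pi$. The \emph{inner lamp} of a base endpoint $v$ is the one
aligned with the side of $Q$ at $v$ other than the base. If $v$ is reflex in
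$P$, its other lamp is its \emph{outer lamp}. Since $\theta_v<2\pi$,
\begin{equation}\label{eq:outer}
\text{if $v$ is reflex in $Q$, its outer lamp contains all directions at $v$
outside $Q$.}
\end{equation}

Each base endpoint is either settled or pending. A \emph{settled} endpoint uses
its inner lamp for all its triangles in $Q$. A \emph{pending} endpoint is reflex
in $P$ and owns no diagonal yet; the triangle across the base, if any, has its
outer lamp. We maintain three invariants.
\begin{description}
\item[(I1)] A settled endpoint is not reflex in $Q$. Hence its inner lamp
contains all its triangles in $Q$.
\item[(I2)] If exactly one endpoint is pending, then
$\alpha_Q(p)+\alpha_Q(q)>\pi$. Moreover, this endpoint is reflex in $Q$, or the
triangle on the base has been \emph{prescribed} so that its outer lamp contains
that triangle.
\item[(I3)] If both endpoints are pending, then both are reflex in $Q$, and the
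base is a diagonal that is not yet owned.
\end{description}
We start with $Q=P$ and an edge $pq$ such that $q$ is convex. The vertex $q$ is
settled, and $p$ is settled if it is convex and pending otherwise.

To process $Q$, take the prescribed triangle $\Delta=pqy$ on its base. If none
is prescribed, take the triangle on the base in any triangulation of $Q$. Let
$Q_p$ and $Q_q$ be the pieces with bases $py$ and $yq$; such a piece is empty if
its base is an edge of $P$. Let $y_p$ and $y_q$ be the lamps of $y$ aligned with
its edges on the side of $p$ and of $q$, respectively. Settled endpoints remain
settled. Unless stated otherwise, we apply the following default rules and their
mirror images.
\begin{itemize}
\item A pending endpoint $p$ attaches its outer lamp to $\Delta$. If $p$ is
reflex in $Q_p$, it stays pending. Otherwise it owns $py$ and becomes settled.
\item If $y$ is convex in $P$, it is settled in both pieces.
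\item If $y$ is reflex in $Q_p$, it attaches $y_q$ to $\Delta$, is pending in
$Q_p$, and is settled in $Q_q$.
\item If $y$ is reflex in $P$ but in neither piece, we call it \emph{free}. It
either owns $py$ and attaches $y_q$ to $\Delta$, or owns $yq$ and attaches $y_p$
to $\Delta$, as specified below. It is settled in both pieces.
\end{itemize}
If $p$ is pending, then $py$ is a diagonal. Indeed, otherwise $p$ would not be
reflex in $Q$, so by (I2) its outer lamp would contain $\Delta$, and hence the
whole angle $\theta_p>\pi$. We distinguish cases by the number of pending
endpoints.

\begin{description}
\item[Case 0: no endpoint is pending.]
A free $y$ owns one of $py,yq$ that is a diagonal.

\item[Case 1: only $p$ is pending.] There are three subcases.
\begin{description}
\item[(a)] \emph{$yq$ is a diagonal.} A free $y$ owns $yq$.
\item[(b)] \emph{$yq$ is an edge, and $p$ stays pending or $y$ is convex in
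$P$.} A free $y$ owns $py$.
\item[(c)] \emph{$yq$ is an edge, $p$ owns $py$, and $y$ is reflex in $P$.}
Then $y$ attaches $y_q$ to $\Delta$ and is pending in $Q_p$, whether or not it
is reflex there. We prescribe the triangle on $py$ by
Lemma~\ref{lem:prescribe} below.
\end{description}

\item[Case 2: both endpoints are pending.] There are two subcases.
\begin{description}
\item[(a)] \emph{$p$ is reflex in $Q_p$ and $q$ is reflex in $Q_q$.} A free $y$
owns $py$.
\item[(b)] \emph{Otherwise.} Name the endpoints so that $p$ is not reflex in
$Q_p$. Then $p$ owns the base $pq$, attaches its inner lamp to $\Delta$, and
becomes settled. The vertex $q$ follows the default rule, and a free $y$ owns
$py$. If both namings are possible, we take one in which $y$ is not reflex in
$Q_q$. If both are possible and $y$ is free, we take one in which no point of
$\Delta$ is missed by all three lamps of $\Delta$; see
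Lemma~\ref{lem:naming}.
\end{description}
\end{description}

\begin{lemma}\label{lem:prescribe}
In Case 1(c), the base angles of $Q_p$ sum to more than $\pi$, and some
triangulation of $Q_p$ has a triangle on $py$ that $y_q$ contains.
\end{lemma}

\begin{proof}
Since $yq$ is an edge, $\alpha_Q(q)=\angle pqy$. The base angles of $Q_p$ sum to
\[
(\alpha_Q(p)-\angle qpy)+(\theta_y-\angle qyp)
=\alpha_Q(p)+\alpha_Q(q)+\theta_y-\pi>\pi .
\]
Let $p'\ne y$ be the neighbor of $p$ on the boundary of $Q_p$, and recall that
$p$ is not reflex in $Q_p$. Among the vertices of $Q_p$ in the closed triangle
$ypp'$, other than $p$ and $y$, let $b$ minimize $\angle pyb$. Let the ray $yb$
meet $pp'$ at $b'$. The triangle $ypb'$ has two sides on the boundary of $Q_p$
and no vertex in its interior, so no edge enters it. Hence $pyb$ is a triangle
of some triangulation of $Q_p$. Finally,
\[
\angle qyp+\angle pyb\le\angle qyp+\angle pyp'
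<\angle qyp+\pi-(\alpha_Q(p)-\angle qpy)
=2\pi-\alpha_Q(p)-\alpha_Q(q)<\pi .
\]
The lamp $y_q$ is aligned with the edge $yq$, so it contains $pyb$.
\end{proof}

\begin{lemma}\label{lem:naming}
Suppose that in Case 2(b) both namings are possible and $y$ is free. Then, for
at least one naming, every point of $\Delta$ is illuminated by a lamp of
$\Delta$.
\end{lemma}

\begin{proof}
One naming attaches the three lamps $[0,\pi]$ to $\Delta$, and the other the
three lamps $[\theta_v-\pi,\theta_v]$. Suppose that $z\in\Delta$ is missed by
the first triple and $z'\in\Delta$ by the second. At each vertex $v$ of
$\Delta$, the direction of $z$ exceeds $\pi$, while that of $z'$ is less than
$\theta_v-\pi<\pi$. Both directions lie in the angle of $\Delta$. So the three
triples $(v,z',z)$ have the same strict orientation, i.e., all vertices of
$\Delta$ lie strictly on one side of the line $zz'$. This is impossible, since
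the line meets $\Delta$.
\end{proof}

The invariants hold for the new pieces. An endpoint is declared settled only
when it is not reflex in its piece. It is left pending only when it is reflex in
its piece, except in Case 1(c), which is covered by Lemma~\ref{lem:prescribe}.
If both endpoints of a new base are pending, neither owns it. No pending vertex
is passed to an empty piece, and no diagonal receives two owners. The process
therefore ends with a switched triangulation graph $T_P$ as announced.

\subsection{From dominating sets to floodlights}

A lamp attached to a triangle $\Delta$ need not contain it. When it does not, we
call its vertex \emph{deficient} in $\Delta$. A side of $\Delta$ is an
\emph{exit} if it is a diagonal and the two lamps that the adjacent triangle
$\Delta'$ has on it both contain $\Delta'$. We call $\Delta$ \emph{exceptional}
if it arises in Case 1(a) with $p$ owning $py$ and $y$ reflex in $Q_p$, or in
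Case 2(a). Its \emph{escape side} is $yq$ in the first case and $pq$ in the
second.

\begin{lemma}\label{lem:exits}
The triangles of $T_P$ have the following properties.
\begin{enumerate}
\item In a non-exceptional triangle, every deficient vertex owns a side of the
triangle, and this side is an exit.
\item In an exceptional triangle, the escape side is an unowned exit, and only
the vertex opposite to it can be deficient. No diagonal is the escape side of
both its triangles.
\item Every point of a triangle is illuminated by at least one of its lamps.
\end{enumerate}
\end{lemma}

\begin{proof}
By (I1) and \eqref{eq:outer}, a vertex is not deficient in $\Delta$ if it is a
settled endpoint of the base, is convex in $P$, or is reflex in $Q_p$ or $Q_q$.
Nor is $y$ deficient in Cases 1(b) and 1(c), since its lamp is aligned with the
side $yq$. Every other vertex owns a side of $\Delta$.

Consider these owned sides in a non-exceptional triangle. In Case 2(b), the base
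$pq$ is an exit by (I3) and \eqref{eq:outer}. In Case 1(c), the side $py$ is an
exit because $p$ is settled in $Q_p$ and the next triangle is prescribed. Each
remaining side is the base of a piece with two settled endpoints, and is an exit
by (I1). These sides are: the side owned by $y$ in Cases 0, 1(a) and 2(b); the
side owned by $p$ in Cases 1(a) and 1(b); and the side owned by $q$ in Case
2(b), where the naming ensures that $y$ is settled in $Q_q$. This proves (1).

In an exceptional triangle from Case 1(a), only $p$ can be deficient, and $yq$
is the unowned base of a piece with two settled endpoints. In Case 2(a), only
$y$ can be deficient, and the unowned base $pq$ is an exit by \eqref{eq:outer}.
If a diagonal were the escape side of both its triangles, it would be the base
of a piece whose endpoints are both settled and both pending. This proves (2).

Three deficient vertices can occur only in Case 2(b), when $q$ owns $yq$ and $y$
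is free. There (3) holds by the choice of naming.
\end{proof}

\begin{lemma}\label{lem:cover}
Every point of $P$ is illuminated by all three lamps of some triangle of $T_P$.
\end{lemma}

\begin{proof}
The points with this property form a closed set. It thus suffices to consider a
point $z\in P$ that is not on a line through two vertices. We say that $z$
\emph{visits} $\Delta$ if $z\in\Delta$, or if $z$ lies beyond a side $s$ of
$\Delta$ so that:
\begin{itemize}
\item the union of $\Delta$ and the triangle spanned by $z$ and $s$ is a convex
quadrilateral contained in $P$, and
\item both lamps of $\Delta$ on $s$ illuminate $z$.
\end{itemize}
In the latter case $z$ \emph{enters} through $s$. A vertex of a visited triangle
\emph{fails} if its lamp does not illuminate $z$. If $z$ enters through $s$,
only the vertex opposite to $s$ can fail. In all cases a failing vertex sees $z$
within its angle in $\Delta$, and is therefore deficient.

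Suppose that $z$ visits $\Delta$ and that some vertex fails. We find an exit
$s'$, different from the side of entry, such that both lamps of the adjacent
triangle $\Delta'$ on $s'$ illuminate $z$.

Let $\Delta$ be non-exceptional. At most two vertices fail, by
Lemma~\ref{lem:exits}(3), and they own different sides of $\Delta$. So some
failing vertex $v$ owns a side $s'=vu$ such that $u$ does not fail. The lamp of
$u$ is attached to $\Delta'$ as well. The lamp of $v$ attached to $\Delta'$ is
its other lamp, which illuminates $z$ because the two lamps together contain all
directions at $v$. The side $s'$ is an exit. It is incident to $v$, so it is not
the side of entry.

Let $\Delta$ be exceptional. We take the escape side as $s'$. It is unowned and
its endpoints do not fail, so the lamps of $\Delta'$ on it illuminate $z$. Our
procedure crosses an unowned diagonal only as the escape side of the triangle
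that it leaves. By Lemma~\ref{lem:exits}(2), $s'$ is therefore not the side of
entry.

In both cases the triangle spanned by $z$ and $s'$ lies in $P$, on the side of
$s'$ opposite to $\Delta'$. At each endpoint of $s'$, one lamp contains both
$\Delta'$ and the direction of $z$. Hence the two triangles form a convex
quadrilateral, and $z$ visits $\Delta'$.

Starting at the triangle that contains $z$, we obtain a walk in the dual tree
that never turns back. It must stop, and it stops at a triangle in which no
vertex fails.
\end{proof}

\begin{theorem}\label{thm:upper}
Every simple polygon with $n\ge3$ vertices can be illuminated by at most $\bnd$
edge-aligned $\pi$-floodlights placed at distinct vertices.
\end{theorem}

\begin{proof}
If no three vertices are collinear, take a dominating set of $T_P$ given by
Theorem~\ref{thm:graph}. Its lamps are at distinct vertices, and they illuminate
$P$ by Lemma~\ref{lem:cover}.

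Otherwise, approximate $P$ by polygons without collinear triples of vertices.
Along a subsequence, the solutions use the same vertices and are aligned with
the same edges. Each interior point of $P$ is illuminated infinitely often from
the same vertex, and hence by the limiting floodlight in $P$. The illuminated
set is closed, so it is all of $P$.
\end{proof}

\subsection{Lower bound constructions}

We consider polygons with no three collinear vertices, together with finitely
many interior points, called \emph{witnesses}, none of which is on a line
through two vertices. The \emph{demand} is the least number of floodlights, at
distinct vertices and not necessarily edge-aligned, that illuminate all
witnesses. All parameters below are chosen generically.

In our basic polygons, the witnesses visible from a reflex vertex are split into
two \emph{groups}, one for each incident edge. The groups are \emph{separated}:
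any member of one group, or its edge, makes an interior angle larger than $\pi$
with any member of the other group, or its edge. No floodlight can then
illuminate witnesses of both groups.

\begin{lemma}\label{lem:extend}
Let $x$ be a convex vertex of a polygon with separated groups, and let $qx$ be
an edge. We can replace $qx$ by two edges $qx'$ and $x'x$, with $x'$ convex, and
add a witness $w$, so that:
\begin{enumerate}
\item every old witness sees the same vertices as before, and $w$ sees exactly
$q$, $x$ and $x'$;
\item $x$ becomes reflex, with $w$ forming the group of $xx'$ and the old
witnesses visible from $x$ forming its other group;
\item the other vertices remain convex or reflex, and all groups are separated,
where for reflex $q$ the group of $qx'$ is the former group of $qx$ together
with $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=(0,0)$ and $q=(-1,0)$, with the interior above $qx$. The other edge
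leaves $x$ at an angle $\psi\in(0,\pi)$. Fix a small $\delta>0$ and put
$x'=(\delta,-\varepsilon)$, where $\varepsilon>0$ is much smaller than $\delta$.
Add the triangle $qxx'$ to the polygon, and put $w$ in it, close to $x'$.

A segment from an old witness that enters the new triangle crosses $qx$ with
slope bounded away from $0$, so it passes below $x'$. A segment from $w$ that
crosses $qx$ has slope $O(\varepsilon/\delta)$, so it stays close to the
horizontal axis, which contains no old vertex except $q$ and $x$. This gives
(1). Seen from $x$, the old witnesses and the other edge have directions in
$[\psi,\pi)$, whereas the directions of $w$ and $x'$ tend to $2\pi$ as
$\varepsilon\to0$. Seen from $q$, the directions of $w$ and $x'$ tend to that of
the old edge. Separation is an open condition, so (2) and (3) follow.
\end{proof}

We call this operation the \emph{extension at $x$ along $qx$}. For positive
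integers $k_1,k_2,k_3$ we define a polygon $G(k_1,k_2,k_3)$ with
$3+k_1+k_2+k_3$ vertices; indices $i$ are taken modulo $3$. Start from a
triangle $a_1a_2a_3$ with one witness $w_0$. For each $i$, grow the $i$-th
\emph{spike} as follows. Set $u_{-1}=a_{i-1}$ and $u_0=a_i$. For
$j=1,\dots,k_i$, extend at $u_{j-1}$ along $u_{j-2}u_{j-1}$, and call the new
vertex $u_j$ and the new witness $w_j$.

By Lemma~\ref{lem:extend}, $w_0$ sees only $a_1,a_2,a_3$, and $w_j$ sees only
$u_{j-2},u_{j-1},u_j$. For $1\le j<k_i$, the groups at $u_j$ are $\{w_j\}$ and
$\{w_{j+1},w_{j+2}\}$, where nonexistent witnesses are omitted. At $a_i$, the
\emph{central} group consists of $w_0$ and the first witness of spike $i+1$, and
the \emph{lateral} group consists of the first two witnesses of spike $i$.

\begin{lemma}\label{lem:gadget}
Let $x_i=\lfloor\frac{k_i-1}{2}\rfloor$ and $y_i=\lfloor\frac{k_i}{2}\rfloor$.
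The demand of $G(k_1,k_2,k_3)$ is at least
\[
\min\Bigl\{\,3+y_1+y_2+y_3,\ \ \min_i\,(2+k_i+y_{i+1}+x_{i+2})\Bigr\}.
\]
\end{lemma}

\begin{proof}
Consider floodlights that illuminate all witnesses. Let $C_i=1$ if there is a
floodlight at $a_i$ that illuminates a witness of its central group, and $C_i=0$
otherwise. Define $L_i$ likewise for the lateral group. Then $C_i+L_i\le1$. Let
$m_i$ be the number of floodlights at the vertices $u_1,\dots,u_{k_i}$ of spike
$i$. Each of these illuminates at most two witnesses, so
\[
m_i\ge x_i,\qquad\text{and}\qquad m_i\ge y_i\ \text{ if } L_i=0 .
\]
If $L_i=C_{i-1}=0$, then $m_i=k_i$. Indeed, $w_1$ must be illuminated from
$u_1$, which then cannot illuminate $w_2$ or $w_3$. So $w_2$ must be illuminated
from $u_2$, and so on along the spike.

Because of $w_0$, some $C_i$ equals $1$. If all three do, there are at least
$3+y_1+y_2+y_3$ floodlights. Otherwise choose $i$ with $C_i=1$ and $C_{i-1}=0$.
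Then
\[
C_i+m_i=1+k_i,\qquad L_{i+1}+m_{i+1}\ge y_{i+1},\qquad
C_{i+1}+L_{i+2}+m_{i+2}\ge1+x_{i+2}.
\]
The second inequality uses $y_{i+1}\le x_{i+1}+1$, and the third uses
$k_{i+2}\ge x_{i+2}+1$. The three left-hand sides count disjoint sets of
floodlights, and adding them proves the lemma.
\end{proof}

We shall use the following five polygons.
\begin{center}
\begin{tabular}{lccccc}\toprule
Polygon&triangle&$G(1,1,1)$&$G(2,2,2)$&$G(4,3,2)$&$G(4,4,4)$\\\midrule
Number of vertices minus one&2&5&8&11&14\\
Lower bound on the demand&1&3&5&7&9\\\bottomrule
\end{tabular}
\end{center}
The second and third give the previously known ratios $\frac35$ and $\frac58$.
As in the construction of Santos, we obtain larger polygons by pasting.

\begin{lemma}\label{lem:paste}
Given polygons $P_1,P_2$ with $n_1,n_2$ vertices and demands $D_1,D_2$, there is
a polygon with $n_1+n_2-1$ vertices and demand at least $D_1+D_2$.
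\end{lemma}

\begin{proof}
Position a convex vertex $x$ of $P_1$ and an edge $qx$ as in the proof of
Lemma~\ref{lem:extend}. Let $x_2$ be a vertex of the convex hull of $P_2$, and
$x_2q_2$ an incident edge of $P_2$. Affine maps preserve the demand. We may thus
assume that $x_2=x$ and $q_2=(\delta,0)$, that the interior of $P_2$ is above
$xq_2$, and that $P_2$ is tiny and lies in a thin wedge around the positive
horizontal axis. Then $P_1$ and $P_2$ meet only at $x$. Rotate $P_2$ slightly
clockwise about $x$, and add the thin triangle $qxq_2$. The union is a simple
polygon with $n_1+n_2-1$ vertices, in which $qq_2$ replaces the edges $qx$ and
$xq_2$.

If the rotation is small enough, every ray from a witness that enters the thin
triangle leaves it through $qq_2$. So each witness sees the same vertices as in
its own polygon. The only vertex that can see witnesses of both polygons is $x$.
The witnesses visible from $x$ lie above the horizontal axis, whereas the
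interior angle at $x$ passes below it. Hence a witness of $P_1$ and a witness of
$P_2$ make an interior angle larger than $\pi$ at $x$. No floodlight serves both
polygons, so the demands add up.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $n\ge3$ there is a simple polygon with $n$ vertices that cannot be
illuminated by fewer than $\bnd$ inward-facing $\pi$-floodlights placed at
distinct vertices.
\end{theorem}

\begin{proof}
Write $n-1=14t+\rho$ with $0\le\rho\le13$. Take $t$ copies of $G(4,4,4)$. If
$\rho\in\{2,5,8,11\}$, take also the polygon of the table with $\rho+1$
vertices. If $\rho\in\{4,7,10,13\}$, take the polygons for $\rho-2$ and one more
triangle. If $\rho\in\{1,3,6,9,12\}$, take the polygons for $\rho-1$ and apply
one extension to one of them, which does not decrease its demand. Paste all
chosen polygons by Lemma~\ref{lem:paste}. The result has $n$ vertices. For
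$\rho=0,\dots,13$ its demand is at least $9t$ plus
\[
0,\ 0,\ 1,\ 1,\ 2,\ 3,\ 3,\ 4,\ 5,\ 5,\ 6,\ 7,\ 7,\ 8,
\]
respectively. These numbers are the values of $\lfloor\frac{9\rho}{14}\rfloor$.
\end{proof}

\section{Discussion and open problems}
\label{sec:discussion}

Edge-aligned floodlights are inward-facing. Theorems~\ref{thm:upper} and
\ref{thm:lower} therefore show that the worst-case number is $\bnd$ in both
models, for every $n\ge3$. The freedom to rotate a floodlight within the
interior angle gives no advantage in the worst case.

The proof gives more when the number $c$ of convex vertices is known. If no
three vertices are collinear, Lemmas~\ref{lem:three}, \ref{lem:eight} and
\ref{lem:cover} show that
\[
\min\left\{\left\lfloor\frac{2n-c}{3}\right\rfloor,\
\left\lfloor\frac{5n+2c-9}{8}\right\rfloor\right\}
\]
floodlights suffice. The first term is the bound of Speckmann and T\'oth. The
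two terms meet at $c=\frac{n+27}{14}$, which is the number of convex vertices in
a polygon pasted from copies of $G(4,4,4)$. We do not know the exact worst case
as a function of both $n$ and $c$.

All steps of the upper bound are constructive. However, each prescribed triangle
is found by scanning a whole piece, and it would be interesting to compute a
solution of size at most $\bnd$ in linear time. Finally, both the choice of
$T_P$ and the gluing of schedules rely on the dual graph being a tree, so the
corresponding problem for polygons with holes calls for further ideas.

\begin{thebibliography}{9}

\bibitem{chvatal}
V.~Chv\'atal.
A combinatorial theorem in plane geometry.
{\em J. Comb. Theory B}, 18:39--41, 1975.

\bibitem{topp}
E.~D. Demaine, J.~S.~B. Mitchell, and J.~O'Rourke, editors.
{\em The Open Problems Project}.
Problem 23: Vertex $\pi$-floodlights.

\bibitem{eoux}
V.~Estivill-Castro, J.~O'Rourke, J.~Urrutia, and D.~Xu.
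Illumination of polygons with vertex lights.
{\em Inform. Process. Lett.}, 56:9--13, 1995.

\bibitem{fisk}
S.~Fisk.
A short proof of Chv\'atal's watchman theorem.
{\em J. Comb. Theory B}, 24:374, 1978.

\bibitem{karavelas}
M.~I. Karavelas.
Guarding curvilinear art galleries with edge or mobile guards via 2-dominance
of triangulation graphs.
{\tt arXiv:0802.1361}, 2008.

\bibitem{orourke}
J.~O'Rourke.
{\em Art Gallery Theorems and Algorithms}.
Oxford University Press, New York, 1987.

\bibitem{st}
B.~Speckmann and Cs.~D. T\'oth.
Allocating vertex $\pi$-guards in simple polygons via pseudo-triangulations.
{\em Discrete Comput. Geom.}, 33(2):345--364, 2005.

\bibitem{toth}
Cs.~D. T\'oth.
Art gallery problem with guards whose range of vision is $180^\circ$.
{\em Comput. Geom.}, 17:121--134, 2000.

\bibitem{urrutia}
J.~Urrutia.
Art gallery and illumination problems.
In {\em Handbook of Computational Geometry}, pages 973--1027. North-Holland,
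2000. See also the author's list {\em Floodlight Illumination Problems},
{\tt www.matem.unam.mx/\string~urrutia/openprob/Floodlights}.

\end{thebibliography}

\end{document}
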